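\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage{enumitem}
\usepackage[margin=2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\arabic*)}}

\def\Ab{\mathbb A}\def\Cb{\mathbb C}\def\Db{\mathbb D}\def\Rb{\mathbb R}\def\Tb{\mathbb T}\def\Zb{\mathbb Z}
\def\Ac{\mathcal A}\def\Ec{\mathcal E}\def\Hc{\mathcal H}\def\Ic{\mathcal I}\def\Sc{\mathcal S}
\def\Vc{\mathcal V}\def\Wc{\mathcal W}\def\Zc{\mathcal Z}
\def\d{\mathrm d}\def\i{\mathrm i}\def\n{\mathfrak n}\def\eps{\varepsilon}
\def\tb{\mathbf t}\def\Jb{\mathbf J}\def\Tbf{\mathbf T}\def\HS{\mathrm{HS}}
\def\pa{\partial}\def\paN{\widetilde\partial_{\mathrm N}}\def\paD{\widetilde\partial_{\mathrm D}}
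\def\dD{d_{\mathrm D}}\def\bv{\widetilde\varphi}
\DeclareMathOperator{\ind}{ind}

\title{Boundary Compactified Imaginary Liouville Theory at Arbitrary Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Compactified Imaginary Liouville Theory (CILT) and its boundary version (BCILT) have been constructed for couplings $\beta^2<2$, where the imaginary Gaussian Multiplicative Chaos exists. We construct both theories, and prove Segal's axioms, for every $\beta>0$ compatible with the compactification. No renormalization beyond Wick ordering is needed, but the state space eventually has to change. The usual $L^2$ space carries the theory exactly when $\beta^2<3$ (when $\beta^2<4$ if the potential lives only on the boundary), and we build new Hilbert spaces that work for all $\beta$. We also lower the bound on the electric charges from $Q$ to $-2/\beta$, and reduce the integrality condition on the background charge to the one forced by Gauss--Bonnet. Both conditions are optimal.
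\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In Segal's formulation \cite{Segal}, a Conformal Field Theory (CFT) assigns an operator to each Riemann surface with parametrized boundary, in such a way that sewing surfaces becomes composing operators. For real Liouville theory, these operators were obtained from a probabilistic path integral in \cite{GKRV}, and in \cite{GRW} in the presence of a Neumann boundary. The imaginary theory, which is expected to govern critical loop models, starts from the action
\[
S_{\mathrm L}(\phi)=\frac1{4\pi}\int_\Sigma\big(|d\phi|_g^2+\i QK_g\phi\big)\,\d v_g+\frac{\i Q}{2\pi}\int_{\pa\Sigma}k_g\phi\,\d\ell_g+\mu\int_\Sigma e^{\i\beta\phi}\,\d v_g+\int_{\pa\Sigma}\mu_\pa e^{\i\frac\beta2\phi}\,\d\ell_g,\qquad Q=\frac\beta2-\frac2\beta,
\]
for a field $\phi$ with values in $\Tb_R=\Rb/2\pi R\Zb$. Here $K_g$ and $k_g$ are the scalar and geodesic curvatures.

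Guillarmou, Kupiainen and Rhodes \cite{GKR} quantized this action on closed surfaces and proved Segal's axioms for the resulting \textbf{Compactified Imaginary Liouville Theory} (\textbf{CILT}). Xiao and Xie \cite[Theorem 1.2]{XX} did the same with a Neumann boundary (\textbf{BCILT}), under the hypotheses
\begin{equation}\label{old}
\beta^2<2,\qquad \alpha_j,\eta_j>Q,\qquad QR\in4\Zb\quad(2\Zb\text{ without corners}),
\end{equation}
where $\alpha_j,\eta_j$ are the bulk and boundary electric charges. The first two conditions come from realizing the potential as an imaginary Gaussian Multiplicative Chaos (GMC) \cite{LRV}. They are also assumed in the recent work on the semigroup of annuli and the Ward identities \cite{XX2}, and on the non-compactified theory \cite{CU}. A higher-rank analogue of CILT is constructed in \cite{Yao}.

Loop models call for the whole interval $\beta^2<4$; percolation, for instance, corresponds to $\beta^2=8/3$. This extension is raised as a problem in \cite[Section 2]{GKR}, where it is expected to require further renormalizations, as in the sine-Gordon model. In this paper we solve it for both CILT and BCILT, with no upper bound on $\beta$, and we replace the other two conditions in \eqref{old} by optimal ones.

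\subsection{Sketch of the construction}

We do not use GMC. Expanding the regularized potential produces a Coulomb gas of \emph{screening charges}. Unlike in the sine-Gordon model, they all have the same sign, so they repel and create no short-distance divergence. For correlation functions this is classical \cite{DF}; on the sphere it is used with the bound $\alpha_j>-2/\beta$ in \cite{Cha}. The difficulty lies in Segal's axioms.

The $L^2$ norm of an amplitude pairs the gas with its complex conjugate, so charges of opposite signs meet across the Dirichlet boundary. A single pair contributes $\iint|w-w'|^{-\beta^2}$, with $w,w'$ on opposite sides of a curve. This is finite exactly when $\beta^2<3$. In that range we control all orders by Onsager's inequality and the nearest-neighbor graphs of Gunson and Panta \cite{GP}, in the spirit of \cite{LSZ,JSW}.

Gluing, on the other hand, involves no complex conjugation, so the charges meeting across the seam still repel. We exploit this by taking as states the vectors obtained by propagating $L^2$ functions through collars filled with screening charges. To show that an amplitude is such a state, we must cut a collar off the surface. A fixed cut would bring back the divergence, so we let the cut depend on the configuration. If the charges are at depths $s_1,\dots,s_N$, we cut at a random depth $t$ with density proportional to $\prod_j|t-s_j|^{\beta^2/2}$. This cancels the singularities on both sides of the cut. By Jensen's inequality the normalization costs only $C^N$, which the $1/N!$ of the expansion absorbs.

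A change of Hilbert space forced by ultraviolet effects is familiar from Glimm's work on $\phi^4_3$ \cite{Glimm}, and state spaces built from shrinking collars appear in \cite{KS}. For the curvature term we use a vector field in place of the branch cuts of \cite{GKR,XX}. This is a version, for surfaces with corners, of the cup product in differential cohomology \cite{Freed,MS}.

\subsection{Statement of the main results}

We use the \emph{extended surfaces} of \cite[Definition 1.1]{XX}. Such a $\Sigma$ is a compact connected Riemann surface with corners, whose boundary consists of a Neumann part $\paN\Sigma$ and a Dirichlet part $\paD\Sigma$ meeting at right angles. Either part may be empty. The Dirichlet part has $n$ components, each analytically parametrized by the circle $\Tb$ or the semicircle $\Tb_+$, and each incoming or outgoing. There are distinct marked points $z_j\in\Sigma^\circ$, with nonzero tangent vectors $v_j$, and $x_j\in\paN\Sigma\setminus\paD\Sigma$.

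A tensor is \emph{Neumann extendible} if its even extension to the double $\Sigma^{\#2}$ of $\Sigma$ along $\paN\Sigma$ is smooth. A conformal metric is \emph{admissible} if it is Neumann extendible and equals $ds^2+d\theta^2$ near each Dirichlet component, where $s$ is the distance to the component and $\theta$ its parameter. All our metrics are admissible.

Put $\n=1$ if only surfaces without corners are considered, and $\n=2$ otherwise. We assume:
\begin{itemize}
\item $\beta>0$ and $\beta R\in2\Zb$ (or $\beta R\in\Zb$ if $\mu_\pa=0$);
\item $QR\in\n\Zb$;
\item $\mu\in\Cb$, and $\mu_\pa:\paN\Sigma\to\Cb$ is bounded and measurable;
\item the electric charges satisfy $\alpha_jR\in\Zb$, $\eta_jR\in2\Zb$ and $\alpha_j,\eta_j>-2/\beta$, and the magnetic charges $m_j$ are integers.
\end{itemize}
A suitable $R$ exists whenever $\beta^2$ is rational. Taking admissible metrics and individually integral charges is the convention of \cite{GKR,XX2}. The statement in \cite{XX} also allows metrics that are not flat near $\paD\Sigma$ and, after a choice of branch cuts, charges of which only the sum is integral. We do not discuss these variants.

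Let $\Hc,\Hc_+$ be the $L^2$ spaces of boundary values on $\Tb,\Tb_+$, with the bilinear form $B(f,f')=\int ff'\,\d\bv$. Let $\Sc,\Sc_+$ be the spans of their Fourier--Hermite bases (Section \ref{sec:gff}). A subscript $\Sigma$, as in $\Hc_\Sigma$, denotes the tensor product with one factor per Dirichlet component, completed in the case of Hilbert spaces. For an observable $F$ (Section \ref{sec:obs}), let $\Ac^{\delta,\eps}_\Sigma(F)$ be the Wick-ordered path integral
\[
\int F(\phi)\prod_je^{\i\alpha_j\phi(z_j)}\prod_je^{\i\frac{\eta_j}2\phi(x_j)}\,e^{-S_{\mathrm L}(\phi)}\,\mathrm D\phi,
\]
regularized at scale $\eps$ and with the potential switched off within distance $\delta$ of $\paD\Sigma$ (Definition \ref{def:path}). It is a function of the Dirichlet boundary values.

\begin{thm}\label{main}
There are Hilbert space completions $\Vc$ of $\Sc$ and $\Vc_+$ of $\Sc_+$, depending only on $(\beta,R)$, to which $B$ extends as a nondegenerate Hilbert--Schmidt form, and for which the following hold.
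\begin{enumerate}
\item \emph{(\textbf{Convergence})} The limit $\Ac^\delta_\Sigma(F)=\lim_{\eps\to0}\Ac_\Sigma^{\delta,\eps}(F)$ exists in $\Hc_\Sigma$. It belongs to $\Vc_\Sigma$, and converges there as $\delta\to0$ to a limit $\Ac_\Sigma(F)$, the \emph{amplitude}. If $\paD\Sigma=\varnothing$, this is a number, the \emph{correlation function}.
\item \emph{(\textbf{Weyl anomaly})} If $g$ and $e^\rho g$ are admissible, then
\[
\Ac_{\Sigma,e^\rho g}(F)=\Ac_{\Sigma,g}\big(F(\cdot-\tfrac{\i Q}2\rho)\big)\exp\Big(\frac{c_{\mathrm L}}{96\pi}\int_\Sigma(|d\rho|_g^2+2K_g\rho)\,\d v_g-\sum_j\Delta_{\alpha_j,m_j}\rho(z_j)-\frac12\sum_j\Delta_{\eta_j,0}\,\rho(x_j)\Big),
\]
where $c_{\mathrm L}=1-6Q^2$ and $\Delta_{\alpha,m}=\frac\alpha2(\frac\alpha2-Q)+\frac{m^2R^2}4$.
\item \emph{(\textbf{Spin})} Replacing each $v_j$ by $e^{\i\theta_j}v_j$ multiplies $\Ac_\Sigma(F)$ by $e^{\i R\sum_j(\alpha_j-Q)m_j\theta_j}$.
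\item \emph{(\textbf{Gluing})} Let $\Sigma$ be an extended surface or a disjoint union of two. Let $\Sigma^\#$ be the connected surface obtained by gluing the first Dirichlet component (outgoing) to the second (incoming). Then
\[
\Ac_{\Sigma^\#}(F)=C_\#\,B_{12}\Ac_\Sigma(F),
\]
where $B_{12}$ contracts the two corresponding factors and $C_\#$ is the gluing constant of the free field. Contracting the incoming variables with $B$ therefore gives a projective functor to Hilbert spaces and trace class operators, under which self-gluing becomes the partial trace.
\item \emph{(\textbf{Semigroup})} For constant $\mu_\pa$, the normalized operators of the flat collars $[0,t]\times\Tb$ and $[0,t]\times\Tb_+$ form strongly continuous semigroups on $\Vc$ and $\Vc_+$.
\end{enumerate}
\end{thm}

Through $B$, both $\Hc_\Sigma$ and $\Vc_\Sigma$ embed in the space of linear forms on $\Sc_\Sigma$, and this is how we compare them. In particular, $\Ac_\Sigma(F)$ is determined by the limits of the Fourier--Hermite coefficients of the path integral, which do not involve $\Vc$.

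\begin{thm}\label{sharp}
\mbox{}
\begin{enumerate}
\item \emph{(\textbf{The $L^2$ range})} If $\beta^2<3$, or if $\mu=0$ and $\beta^2<4$, then $\Ac^\delta_\Sigma(F)\to\Ac_\Sigma(F)$ in $\Hc_\Sigma$, and the gluing axiom holds for the associated operators on $\Hc,\Hc_+$.
\item \emph{(\textbf{Failure of $L^2$})} If $\mu\ne0$ and $\beta^2\ge3$, the amplitude of the disk is not in $\Hc$. If $\mu_\pa$ is a nonzero constant and $\beta^2\ge4$, the amplitude of the half disk is not in $\Hc_+$.
\item \emph{(\textbf{Electric charges})} If $\mu\neq0$ and $\alpha\in R^{-1}\Zb$ satisfies $\alpha\le-2/\beta$, then some regularized correlation function with the single insertion $\alpha$ diverges as $\eps\to0$. The same holds for a boundary charge $\eta\in2R^{-1}\Zb$ with $\eta\le-2/\beta$, if $\mu_\pa$ is a nonzero constant.
\item \emph{(\textbf{Background charge})} The condition $QR\in\n\Zb$ is necessary for the exponentiated curvature term to be a function of the $\Tb_R$-valued field.
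\end{enumerate}
\end{thm}

From \cite{XX} we use only the construction, conformal covariance and gluing of the \emph{free} field, recalled in Proposition \ref{free}. These do not involve $\beta$ or $Q$.

\subsection{Open questions}

The norm of $\Vc$ involves an arbitrary weight, and we do not know a canonical choice. Theorem \ref{main}(5) provides a Hamiltonian for every $\beta$, but we study neither its spectrum nor the extension of the Virasoro action of \cite{XX2}. Charges $\alpha\le-2/\beta$ might be reached by subtracting further counterterms; Theorem \ref{sharp}(3) concerns only Wick-ordered insertions.

\subsection{Organization of the paper}

Section \ref{sec:free} fixes the notation and recalls the free field. The curvature term is constructed in Section \ref{sec:curv}, and Section \ref{sec:gas} treats a fixed configuration of screening charges. We build the state spaces in Section \ref{sec:states}. Theorems \ref{main} and \ref{sharp} are proved in Sections \ref{sec:path} and \ref{sec:sharp}.

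\section{The free field}\label{sec:free}

\subsection{Collars and configurations}

The \emph{collar} $\Ab_t$ is $[0,t]\times\Tb$ or $[0,t]\times\Tb_+$ with the metric $ds^2+d\theta^2$. Its ends $s=0,t$ are Dirichlet, and its sides, if any, are Neumann. We treat the two cases together and drop the subscript $+$. For small $\tb=(t_1,\dots,t_n)$, the surface $\Sigma_\tb$ is obtained from $\Sigma$ by removing the collar $\{s<t_i\}$ at the $i$-th Dirichlet component. We write $w\mapsto w^*$ for the reflection of $\Sigma^{\#2}$ and $d$ for the distance, and we set
\[
[u]=\min(u,1),\qquad \dD(w)=[d(w,\paD\Sigma)].
\]

Let $\sigma$ be the sum of area on $\Sigma^\circ$ and length on $\paN\Sigma$. If $\beta R$ is odd, so that $\mu_\pa=0$, we omit the second part. Put
\[
(q_w,\kappa_w,\mu_w)=\big(\beta,\tfrac{\beta^2}2,\mu\big)\ \text{ for }w\in\Sigma^\circ,\qquad
(q_w,\kappa_w,\mu_w)=\big(\tfrac\beta2,\tfrac{\beta^2}4,\mu_\pa(w)\big)\ \text{ for }w\in\paN\Sigma.
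\]
A \emph{configuration} is a finite set $\gamma\subset\Sigma\setminus\paD\Sigma$ avoiding the marked points. We write $\mu^\gamma=\prod_{w\in\gamma}(-\mu_w)$, and equip configurations with the measure $\d\gamma=\sum_{N\ge0}\sigma^{\otimes N}/N!$. It factorizes when $\Sigma$ is cut into pieces, and
\begin{equation}\label{poisson}
\int\prod_{w\in\gamma}f(w)\,\d\gamma=\exp\int f\,\d\sigma .
\end{equation}

\subsection{The compactified Gaussian Free Field}\label{sec:gff}

A boundary value on $\Tb$ is $\bv=c+kR\theta+\varphi$, where $\varphi=\sum_{p\ge1}p^{-1/2}(a_p\cos p\theta-b_p\sin p\theta)$. The measure $\d\bv$ is Lebesgue in $c\in\Tb_R$, counting in $k\in\Zb$, and standard Gaussian in $a_p,b_p$. On $\Tb_+$ one has $k=0$ and $\varphi=\sum_p(2/p)^{1/2}a_p\cos p\theta$. The Fourier--Hermite basis consists of the products of $e^{\i jc/R}$ ($j\in\Zb$), the indicator of one value of $k$, and Hermite polynomials of degrees $l_p,l_p'$ in $a_p,b_p$. The \emph{level} of such a function is $N=\sum_pp(l_p+l_p')$.

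For each boundary value, \cite{XX} constructs a positive measure $\d\phi_g$, representing $e^{-\frac1{4\pi}\int|d\phi|^2}\mathrm D\phi$, on fields with that boundary value and with winding $m_j$ around $z_j$. It does not depend on the orientation of $\Sigma$, except through the signs of the $m_j$. The following is \cite[Propositions 3.7--3.10 and Theorem 4.1]{XX}, written with the harmonic representatives of \cite[Lemmas 2.7 and 2.8]{XX}.

\begin{prop}[Xiao--Xie]\label{free}
\mbox{}
\begin{enumerate}
\item The measure $\d\phi_g$ is the image of a product measure under $\phi=X+\psi$. Here $X$ is the Gaussian Free Field (GFF) with Neumann condition on $\paN\Sigma$ and zero Dirichlet condition on $\paD\Sigma$. The map $\psi$ is $\Tb_R$-valued, harmonic and Neumann extendible, and $\psi-m_jR\arg(z-z_j)$ is smooth at $z_j$. If $\paD\Sigma=\varnothing$, then $X$ has mean zero, and $\psi$ is given by a uniform constant in $\Tb_R$ and by $d\psi$, which runs over an affine lattice with a Gaussian weight.
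\item If $g$ and $e^\rho g$ are admissible, then $\d\phi_{e^\rho g}=\exp\big(\frac1{96\pi}\int(|d\rho|_g^2+2K_g\rho)\,\d v_g-\frac{R^2}4\sum_jm_j^2\rho(z_j)\big)\d\phi_g$.
\item Let $\Sigma^\#$ be as in Theorem \ref{main}(4). Let $\Phi$ be a nonnegative or integrable functional of the field away from $\paD\Sigma$, and write $Z(\Phi)=\int\Phi\,\d\phi_g$. Then
\[
Z_{\Sigma^\#}(\Phi)=C_\#\int Z_\Sigma(\Phi)(\bv,\bv,\cdot)\,\d\bv .
\]
The constant $C_\#>0$ depends only on the type of the glued curve and on whether $\paD\Sigma^\#$ is empty.
\end{enumerate}
\end{prop}

The covariance of $X$ is $G(a,b)=\widehat G(a,b)+\widehat G(a,b^*)$, where $\widehat G$ is $2\pi$ times the Green's function of $\Sigma^{\#2}$. The second term is absent if $\paN\Sigma=\varnothing$. If $\paD\Sigma=\varnothing$, then $\widehat G=-\log d+O(1)$. Otherwise
\begin{equation}\label{green}
\max\Big(0,\ \log\frac{\dD(a)}{d(a,b)}-C\Big)\le\widehat G(a,b)\le\log\frac1{d(a,b)}+C .
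\end{equation}
The lower bound follows by comparison with a coordinate disk around $a$. By monotonicity in the domain, one constant $C$ serves for all $\Sigma_\tb$.

Let $C_0$ be the value of $C_\#$ when $\paD\Sigma^\#\ne\varnothing$, and let $U_t$ be the operator on $\Hc$ with kernel $C_0Z_{\Ab_t}(1)$. By gluing, $U_tU_{t'}=U_{t+t'}$. Mehler's formula, applied to each Fourier mode, shows that $U_t$ is diagonal in the Fourier--Hermite basis (see also \cite{GKRV,XX2}). Its eigenvalues are $e^{-tE}$, where up to an additive constant $E=\frac12(j^2/R^2+k^2R^2)+N$ on $\Tb$, and $E=j^2/R^2+N$ on $\Tb_+$. Hence
\begin{equation}\label{heat}
U_t\Sc=\Sc,\qquad\|U_t\|_\HS\le e^{C_1(t+1/t)},
\end{equation}
with $C_1$ depending only on $R$.

\subsection{Observables}\label{sec:obs}

Let $h$ be a real function and $\xi$ a real $1$-form, both Neumann extendible and zero near $\paD\Sigma$. An \emph{exponential with density $h$} is a bounded functional $E$ such that $E(\phi+u)=e^{\i\int uh\,\d v_g}E(\phi)$ for every real-valued $u$. A \emph{current} is a functional $J_\xi(\phi)=\int d\phi\wedge*\xi$. An \emph{observable} is a finite sum of terms $E\cdot P(\Jb)$, where $E$ is an exponential, $\Jb$ a tuple of currents and $P$ a polynomial.

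This class contains the constants, the bounded functions of the homotopy class, the polynomials in $d\phi$ and, if $\paD\Sigma=\varnothing$, the characters $e^{\i jc/R}$ of the zero mode. It is an intrinsic version of the class used in \cite{XX}, without explicit dependence on the boundary values. An observable depends only on the field on some $\Sigma_\tb$, so it is also an observable on $\Sigma^\#$. Shifts of $F$ by imaginary functions are defined by analytic continuation.

\section{Curvature terms}\label{sec:curv}

The boundary is geodesic for an admissible metric, so we only have to define $\exp(\frac{\i Q}{4\pi}\int K_g\phi\,\d v_g)$.

\begin{defn}
A \emph{framing} is a smooth section $e$ of the complex line bundle $T\Sigma^{\otimes\n}$, with nondegenerate zeros, that is a positive multiple of the $\n$-th power of the following vector: $v_j$ at $z_j$; $\i\pa_\theta$ near $\paD\Sigma$; and along $\paN\Sigma$, the outward normal if $\n=1$ and the tangent if $\n=2$.
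\end{defn}

These prescriptions agree at the corners, and a generic extension of them is a framing. Let $\vartheta_e=\frac1\n\operatorname{Im}(\nabla e/e)$. This $1$-form vanishes near $\paD\Sigma$, pulls back to zero on $\paN\Sigma$, and satisfies $d\vartheta_e=-\frac12K_g\,\d v_g$ away from the zeros. Near a zero $p$ it is $O(1/d(\cdot,p))$, and its integral over a small circle tends to $2\pi\ind_p$, where $\ind_p=\pm1/\n$. For a $\Tb_R$-valued map $\psi$ that is smooth apart from its vortices at the $z_j$, put
\[
\Ic_e(\psi)=\int_\Sigma d\psi\wedge\vartheta_e+2\pi\sum_p\ind_p\psi(p)\ \in\ \Rb\big/\tfrac{4\pi^2R}\n\Zb .
\]
For real-valued $f$, Stokes' formula gives
\begin{equation}\label{stokes}
\Ic_e(\psi+f)=\Ic_e(\psi)+\frac12\int_\Sigma K_gf\,\d v_g .
\end{equation}
Since $QR\in\n\Zb$, we may therefore define
\[
K_{\Sigma,g}(X+\psi)=\exp\Big(\frac{\i Q}{4\pi}\int_\Sigma K_gX\,\d v_g+\frac{\i Q}{2\pi}\Ic_e(\psi)\Big).
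\]
It is an exponential of modulus one, with density $\frac Q{4\pi}K_g$.

\begin{prop}\label{curv}
\mbox{}
\begin{enumerate}
\item $K_{\Sigma,g}$ does not depend on the framing. Replacing each $v_j$ by $e^{\i\theta_j}v_j$ multiplies it by $e^{\i QR\sum_jm_j\theta_j}$.
\item $K_{\Sigma,e^\rho g}(\phi)=K_{\Sigma,g}(\phi)\exp\big(\frac{\i Q}{4\pi}\int d\phi\wedge*d\rho\big)$.
\item $K_{\Sigma^\#,g}(\phi)=K_{\Sigma,g}(\phi|_\Sigma)$, and $K_{\Ab_t}=1$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $e,e'$ be framings for the vectors $v_j$ and $e^{\i\theta_j}v_j$, and put $L=2\pi/\n$. Away from the zeros, $u=\frac1\n\arg(e'/e)$ is a smooth map to $\Rb/L\Zb$. It vanishes on $\pa\Sigma$, equals $\theta_j$ at $z_j$, and satisfies $\vartheta_{e'}-\vartheta_e=du$. By \eqref{stokes}, $\Ic_{e'}(\psi)-\Ic_e(\psi)$ is unchanged when a real-valued function is added to $\psi$. So we may assume that $\psi=0$ near all zeros of $e$ and $e'$, and the difference is then $\int d\psi\wedge du$.

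Choose a regular value $u_0\in(0,L)$ of $u$, different from the $\theta_j$ modulo $L$. Cut $\Sigma$ along $\Lambda=u^{-1}(u_0)$ and lift $u$ to $\tilde u$ with values in $(u_0-L,u_0)$. Stokes' formula for $\tilde u\,d\psi$ gives, for a suitable orientation of $\Lambda$,
\[
\int d\psi\wedge du=L\int_\Lambda d\psi+2\pi R\sum_jm_j\tilde u(z_j).
\]
Each component of $\Lambda$ is closed or ends in the region where $\psi=0$, so $\int_\Lambda d\psi\in2\pi R\Zb$. Thus $\Ic_{e'}-\Ic_e=2\pi R\sum_jm_j\theta_j$ modulo $2\pi RL=4\pi^2R/\n$. This proves both claims.

(2) The conformal change replaces $\vartheta_e$ by $\vartheta_e+\frac12{*d\rho}$.

(3) A framing of $\Sigma$ glues to a framing of $\Sigma^\#$, and the framing $(\i\pa_\theta)^{\otimes\n}$ of $\Ab_t$ is parallel.
\end{proof}

\begin{rem*}
If $QR\in2\n\Zb$, this is the curvature term of \cite[Section 5]{XX}. Indeed, along any curve, $k_g\,\d\ell_g-\vartheta_e$ is the differential of the angle between the curve and the framing. By Stokes' formula on the surface cut along a separating family, the two phases differ by $QR$ times an integer combination of the angles through which the cuts turn relative to $e$. These angles lie in $\frac\pi\n\Zb$.
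\end{rem*}

\section{Coulomb gas estimates}\label{sec:gas}

Let $X_\eps(w)$ be the average of the even extension of $X$ over the geodesic circle of radius $\eps$ around $w$ in $\Sigma^{\#2}$. For $q\in R^{-1}\Zb$, put
\[
V_{q,\eps}(w)=\eps^{-q^2/2}e^{\i q(X_\eps(w)+\psi(w))}\quad(w\in\Sigma^\circ),\qquad V_{q,\eps}(w)=\eps^{-q^2}e^{\i q(X_\eps(w)+\psi(w))}\quad(w\in\paN\Sigma).
\]
Here $\psi(z_j)$ is the limit of $\psi$ along a path arriving at $z_j$ with velocity $v_j$. Write $V_\eps=\prod_jV_{\alpha_j,\eps}(z_j)\prod_jV_{\eta_j/2,\eps}(x_j)$. The regularized \emph{free amplitude} of a configuration is
\[
\Zc^\eps_\Sigma(\gamma)=\int F\,V_\eps\,K_{\Sigma,g}^{-1}\prod_{w\in\gamma}V_{q_w,\eps}(w)\,\d\phi_g .
\]
The hypothesis $\alpha_j,\eta_j>-2/\beta$ is used only through the fact that
\[
\Upsilon(w)=\prod_jd(w,z_j)^{q_w\min(\alpha_j,0)}\prod_jd(w,x_j)^{q_w\min(\eta_j,0)}
\]
is $\sigma$-integrable. Fix $\ell<1/2$ such that the collars of width $2\ell$ in $\Sigma$ are flat, disjoint, and away from the marked points and from the densities and $1$-forms defining $F$. Constants $C$ may change from line to line, but never depend on $\gamma$ or $\eps$.

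\begin{lem}\label{bound}
As $\eps\to0$, $\Zc_\Sigma^\eps(\gamma)$ converges in $\Hc_\Sigma$ to a limit $\Zc_\Sigma(\gamma)$. There is $\eps_0>0$ such that, if $\eps<\eps_0$ and $\dD>2\eps$ on $\gamma$,
\begin{equation}\label{eq:bound}
\|\Zc^\eps_\Sigma(\gamma)\|\le C^{1+|\gamma|}\prod_{w\in\gamma}\dD(w)^{-\kappa_w}\Upsilon(w).
\end{equation}
The same bound holds for $\Zc_{\Sigma_\tb}(\gamma)$, uniformly in $\tb\in[0,\ell]^n$, with $\dD$ measured in $\Sigma_\tb$.
\end{lem}

\begin{proof}
By linearity, assume $FK_{\Sigma,g}^{-1}=E\cdot P(\Jb)$, where $E$ has density $h$. Let $\nu_\eps$ be the sum of $h\,\d v_g$ and of all the point charges, each spread over its circle. The integrand is $\eps^{-a}e^{\i\nu_\eps(X)}\Theta(\psi)P(\Jb(\phi))$, where $\eps^{-a}$ collects the Wick factors, and $\Theta$ is independent of $\eps$ and bounded by $\sup|E|$. Completing the square in $X$ gives
\begin{equation}\label{girsanov}
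\Zc^\eps_\Sigma(\gamma)=e^{-\Ec_\eps/2}\int\Theta(\psi)\,P\big(\Jb(\phi)+\i\Jb(G\nu_\eps)\big)\,\d\phi_g,\qquad\Ec_\eps=\iint G\,\d\nu_\eps\,\d\nu_\eps+2a\log\eps .
\end{equation}
The deterministic quantities $\Ec_\eps$ and $J_\xi(G\nu_\eps)=\int G(d^*\xi)\,\d\nu_\eps$ converge as $\eps\to0$, and the latter is $O(1+|\gamma|)$. So the integral in \eqref{girsanov} is bounded by $C^{1+|\gamma|}Z^*_\Sigma$, where
\[
Z_\Sigma^*=\int(1+|\Jb(\phi)|)^{\deg P}\,\d\phi_g .
\]
If $\paD\Sigma=\varnothing$, this is finite, because $\Jb(X)$ is Gaussian and $\Jb(\psi)$ is an affine function on a lattice with Gaussian weight. In general, glue $\Sigma$ to its mirror image along all of $\paD\Sigma$. By Proposition \ref{free}(3), $\|Z_\Sigma^*\|^2$ is bounded by an integral of the same kind on a surface without Dirichlet boundary. Hence $Z^*_\Sigma\in\Hc_\Sigma$, and convergence follows. Moreover, $Z^*_{\Sigma_\tb}=(\bigotimes_iU_{\ell-t_i})Z^*_{\Sigma_{(\ell,\dots,\ell)}}$ is bounded in norm uniformly in $\tb$.

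It remains to bound $e^{-\Ec_\eps/2}$. Suppose $\paD\Sigma\ne\varnothing$, expand $\Ec_\eps$ bilinearly, and apply \eqref{green}. The terms not involving $\gamma$ are bounded. The interaction of two distinct points of $\gamma$ is nonnegative, and we discard it. The self-energy of $w\in\gamma$ gives a factor at most $C\dD(w)^{-\kappa_w}$. Its interaction with $h$ and with the marked points gives a factor at most $C\Upsilon(w)$. This proves \eqref{eq:bound}, uniformly in $\tb$.

If $\paD\Sigma=\varnothing$, then $G$ is only bounded below, which costs a further factor $e^{C|\gamma|^2}$. But in this case integration over the constant mode of $\psi$ gives zero unless $\nu_\eps(\Sigma)=0$. This neutrality condition bounds $|\gamma|$, since all $q_w\ge\beta/2$.
\end{proof}

For a configuration $\gamma$ on $\Ab_t$, let $U_t(\gamma)$ be the operator from the end $s=t$ to the end $s=0$ with kernel $C_0\Zc_{\Ab_t}(\gamma)$, where $F=1$ and there are no marked points. On functions of the form $U_\tau^{\otimes n}f$ with $f\in\Hc_\Sigma$, the contraction of the first two variables is given by
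\begin{equation}\label{contract}
B_{12}U_\tau^{\otimes n}f=U_\tau^{\otimes(n-2)}\iint U_{2\tau}(\bv_1,\bv_2)f(\bv_1,\bv_2,\cdot)\,\d\bv_1\,\d\bv_2 .
\end{equation}

\begin{lem}\label{axioms}
\mbox{}
\begin{enumerate}
\item Free amplitudes glue, also when some charges $q_w$ are replaced by $-q_w$. In particular, if $\gamma_0$ is the part of $\gamma$ in $\Sigma_\tb$, $\gamma_i$ its part in the $i$-th removed collar, and no point lies on a cut, then
\begin{equation}\label{cut}
\Zc_\Sigma(\gamma)=\Big(\bigotimes_{i=1}^nU_{t_i}(\gamma_i)\Big)\Zc_{\Sigma_\tb}(\gamma_0),\qquad\Zc_{\Sigma^\#}(\gamma)=C_\#B_{12}\Zc_\Sigma(\gamma).
\end{equation}
\item The measure $\Zc_\Sigma(\gamma)\,\d\gamma$ satisfies the formulas in Theorem \ref{main}(2) and (3).
\end{enumerate}
\end{lem}

\begin{proof}
At each insertion $w$, choose a holomorphic coordinate $\zeta$ centered at $w$ and isometric at $w$. If $w\in\paN\Sigma$, take it real on $\paN\Sigma$. Replacing the geodesic circle by $\{|\zeta|=\eps\}$ does not change the limit of \eqref{girsanov}. By the mean value property, $X_\eps(w)+\psi(w)$ is then the circle average of $\phi$, after subtracting the vortex if $w=z_j$. So the vertex operators become functionals of $\phi$ near $w$. Propositions \ref{free}(3) and \ref{curv}(3) give (1) for small $\eps>0$, and we pass to the limit in $L^2$. The proof of convergence in Lemma \ref{bound} did not use the signs of the charges.

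For (2), change $g$ to $e^\rho g$. This rescales the radius at $w$ by $e^{-\rho(w)/2}$, so in the limit it multiplies a vertex operator by $e^{-q^2\rho(w)/4}$ in the bulk and by $e^{-q^2\rho(w)/2}$ on the boundary. Since $\psi$ is harmonic, Proposition \ref{curv}(2) shows that $K_{\Sigma,g}^{-1}$ is multiplied by $\exp(-\frac{\i Q}{4\pi}\int dX\wedge*d\rho)$. Completing the square replaces this factor by $\exp(-\frac{Q^2}{16\pi}\int|d\rho|^2_g\,\d v_g)$ and shifts $\phi$ to $\phi-\frac{\i Q}2\rho$. (If $\paD\Sigma=\varnothing$, the mean of $\rho$ is subtracted in the shift, which makes no difference by neutrality.) The shift multiplies $K_{\Sigma,g}^{-1}$ by $\exp(-\frac{Q^2}{8\pi}\int K_g\rho\,\d v_g)$ and each vertex operator by $e^{qQ\rho(w)/2}$.

Together with Proposition \ref{free}(2), this gives the factor in Theorem \ref{main}(2), times a factor for each $w\in\gamma$. As $\Delta_{\beta,0}=1$, the latter is $e^{-\rho(w)}$ in the bulk and $e^{-\rho(w)/2}$ on the boundary, and it cancels the change of $\sigma$. Finally, rotating $v_j$ adds $m_jR\theta_j$ to $\psi(z_j)$, and Proposition \ref{curv}(1) gives the spin.
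\end{proof}

On collars we need a bound with explicit constants that allows both signs.

\begin{lem}[\textbf{Onsager's inequality}]\label{onsager}
Let $\gamma$ be a configuration on $\Ab_t$ whose points carry charges $\pm q_w$, and let $U$ be the corresponding operator. Suppose that $0<r_w\le\dD(w)$, and that $r_w+r_{w'}\le d(w,w')$ whenever $w,w'$ have opposite signs. Then
\[
\|U\|_\HS\le\|U_t\|_\HS\prod_{w\in\gamma}r_w^{-\kappa_w}.
\]
\end{lem}

\begin{proof}
By \eqref{girsanov}, the kernel of $U$ is bounded by $e^{-\Ec/2}$ times that of $U_t$, where $\Ec=\lim\Ec_\eps$. On the cylinder, $\Ec=\beta^2\big(\sum_wW(w)+\sum_{w\ne w'}\pm G(w,w')\big)$. Here $W$ is the regular part of $G$ on the diagonal, and $\pm$ is the product of the two signs.

Spread each charge uniformly over the circle of radius $r_w$. Its self-energy becomes $\beta^2(W(w)-\log r_w)$. The interaction of opposite charges is unchanged, by harmonicity. That of like charges does not increase, by superharmonicity. The energy of the spread charges is nonnegative, so $\Ec\ge\beta^2\sum_w\log r_w$, as required.

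On the strip, $\Ec$ is half the energy of the symmetrized configuration on the doubled cylinder. There a bulk point gives two charges of modulus $\beta$, and a boundary point gives one. The hypothesis on the radii persists because $d(w,w'^*)\ge d(w,w')$. The cylinder bound gives $\Ec\ge\sum_w2\kappa_w\log r_w$.
\end{proof}

\section{Construction of the state spaces}\label{sec:states}

Let $\Omega$ be the set of pairs $\omega=(t,\gamma)$, where $t>0$ and $\gamma$ is a configuration on $\Ab_t$, with the measure $\d\omega=\d t\,\d\gamma$. With $C_1$ as in \eqref{heat} and $M=C_1+\pi+1$, put
\[
\lambda(t)=\exp\big(-t^{-\beta^2-2}-Mt\big),\qquad\varrho(\omega)=\lambda(t)\prod_{w\in\gamma}[t-s(w)]^{\kappa_w},\qquad T_\omega=\varrho(\omega)\,U_t(\gamma).
\]
The weight damps the singularity at the inner end $s=t$ only. On $\Wc=L^2(\Omega;\Hc)$, consider the symmetric bilinear form
\[
b(x,x')=\iint B\big(T_\omega x(\omega),T_{\omega'}x'(\omega')\big)\,\d\omega\,\d\omega'.
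\]

\begin{lem}\label{HS}
We have $\iint\|T_\omega^\top T_{\omega'}\|^2_\HS\,\d\omega\,\d\omega'<\infty$, where $\top$ is the transpose for $B$. Hence $b$ is a Hilbert--Schmidt form.
\end{lem}

\begin{proof}
The operator $U_t(\gamma)^\top U_{t'}(\gamma')$ belongs to the collar of length $t+t'$ obtained by joining the two ends $s=0$, and all its charges are positive. In this collar, a point $w\in\gamma$ has $\dD(w)\ge[t-s(w)]\,[s(w)+t']$, and similarly for $\gamma'$. Lemma \ref{onsager} with $r_w=\dD(w)$ gives
\[
\|T_\omega^\top T_{\omega'}\|_\HS\le\lambda(t)\lambda(t')\,\|U_{t+t'}\|_\HS\prod_{w\in\gamma}[s(w)+t']^{-\kappa_w}\prod_{w\in\gamma'}[s(w)+t]^{-\kappa_w}.
\]
By \eqref{poisson}, the square of the first product has $\d\gamma$-integral at most $\exp(2\pi(t+t'^{-\beta^2}))$, and symmetrically for the second. Using \eqref{heat}, the double integral is at most
\[
\Big(\int_0^\infty\lambda(t)^2\exp\big(2C_1(t+t^{-1})+2\pi(t+t^{-\beta^2})\big)\,\d t\Big)^2<\infty.\qedhere
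\]
\end{proof}

\begin{defn}
The \emph{state space} is the quotient Hilbert space $\Vc=\Wc/\{x:b(x,\cdot)=0\}$.
\end{defn}

The form $b$ descends to a nondegenerate Hilbert--Schmidt form on $\Vc$. To relate $\Vc$ to $\Hc$, let $\Omega_\tau$ be the set of $(t,\gamma)$ with $2\tau<t<1/\tau$ and $s(w)>2\tau$ for all $w\in\gamma$. Let $\Wc_0=\bigcup_{\tau>0}L^2(\Omega_\tau;\Hc)$, a dense subspace of $\Wc$. On $\Omega_\tau$, Lemmas \ref{axioms} and \ref{onsager} give $T_\omega=U_\tau T'_\omega$ with $\|T_\omega'\|\le C_\tau^{1+|\gamma|}$. Thus for $x\in L^2(\Omega_\tau;\Hc)$, the Bochner integral
\[
\Tbf x=\int T_\omega x(\omega)\,\d\omega
\]
exists in $\Hc$ and equals $U_\tau f$, with $f\in\Hc$ depending continuously on $x$.

\begin{prop}\label{states}
Sending $\Tbf x$ to the class of $x\in\Wc_0$ defines an injection of $\bigcup_{\tau>0}U_\tau\Hc$ into $\Vc$, under which $b=B$. Each $U_\tau:\Hc\to\Vc$ is bounded, and $\Sc$ is dense in $\Vc$.
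\end{prop}

\begin{proof}
Given $f\in\Hc$, put $x(t,\varnothing)=\frac2\tau\lambda(t)^{-1}U_{\tau-t}f$ for $\tau/2<t<\tau$, and $x=0$ elsewhere. Then $x\in\Wc_0$, $\Tbf x=U_\tau f$ and $\|x\|\le C_\tau\|f\|$. So $\Tbf\Wc_0=\bigcup_\tau U_\tau\Hc$, which is dense in $\Hc$.

For $x,x'\in\Wc_0$ we have $b(x,x')=B(\Tbf x,\Tbf x')$. By the density of $\Wc_0$ and of $\Tbf\Wc_0$, it follows that $b(x,\cdot)=0$ if and only if $\Tbf x=0$. The map is therefore well defined and injective, its range is dense, and $U_\tau:\Hc\to\Vc$ is bounded. Since $\Sc$ is dense in $\Hc$ and $U_\tau\Sc=\Sc$, the closure of $\Sc$ in $\Vc$ contains that range.
\end{proof}

From now on we write $B$ for $b$ on $\Vc$. By nondegeneracy, the forms $B(\cdot,f)$ with $f\in\Sc$ are dense in the dual of $\Vc$. Hence $\Vc_\Sigma$ embeds in the linear forms on $\Sc_\Sigma$. The map $U_\tau^{\otimes n}:\Hc_\Sigma\to\Vc_\Sigma$ is bounded, and so is the contraction $B_{12}$ on $\Vc_\Sigma$, because $B$ is Hilbert--Schmidt. The next two facts hold for product tensors, and hence in general by continuity:
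\begin{itemize}
\item on $U_\tau^{\otimes n}\Hc_\Sigma$, the contraction $B_{12}$ of $\Vc_\Sigma$ is given by \eqref{contract};
\item if $x\in\Wc_\Sigma$ is supported in $\Omega_\tau^n$, then its class in $\Vc_\Sigma$ is $\Tbf^{\otimes n}x=\int(\bigotimes_iT_{\omega_i})\,x\,\d\omega_1\cdots\d\omega_n$.
\end{itemize}

\section{BCILT path integrals}\label{sec:path}

\begin{defn}\label{def:path}
For small $\delta>2\eps>0$, the regularized path integral is
\[
\Ac_\Sigma^{\delta,\eps}(F)=\int F\,V_\eps\,K_{\Sigma,g}^{-1}\exp\Big(-\int_{\{\dD>\delta\}}\mu_wV_{q_w,\eps}(w)\,\d\sigma(w)\Big)\,\d\phi_g .
\]
\end{defn}

\subsection{Correlation functions}

Let $\chi_\delta(\gamma)$ be the indicator that $\dD>\delta$ on $\gamma$. A \emph{cutoff} is an indicator function $\chi$ with $\chi\le\chi_\delta$ for some $\delta>0$. By Lemma \ref{bound} and \eqref{poisson},
\[
\Ac_\Sigma[\chi]=\int\chi(\gamma)\,\mu^\gamma\,\Zc_\Sigma(\gamma)\,\d\gamma
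\]
is a Bochner integral in $\Hc_\Sigma$. For fixed $\eps$ the potential is bounded, so expanding the exponential gives $\Ac^{\delta,\eps}_\Sigma(F)=\int\chi_\delta\,\mu^\gamma\Zc^\eps_\Sigma(\gamma)\,\d\gamma$. By Lemma \ref{bound} and dominated convergence,
\[
\Ac_\Sigma^\delta(F)=\lim_{\eps\to0}\Ac_\Sigma^{\delta,\eps}(F)=\Ac_\Sigma[\chi_\delta]\quad\text{in }\Hc_\Sigma .
\]
If $\paD\Sigma=\varnothing$, then $\chi_\delta=1$, and this constructs the correlation functions.

\subsection{Segal's amplitudes}

The next proposition completes the proof of Theorem \ref{main}(1).

\begin{prop}\label{conv}
For every cutoff $\chi$, $\Ac_\Sigma[\chi]\in\Vc_\Sigma$. There is $\Ac_\Sigma(F)\in\Vc_\Sigma$ such that $\Ac_\Sigma[\chi^k]\to\Ac_\Sigma(F)$ in $\Vc_\Sigma$ for every sequence of cutoffs $\chi^k$ tending to $1$ almost everywhere.
\end{prop}

\begin{proof}
If $n=0$, this is dominated convergence. Let $n\ge1$ and $I=[\ell/2,\ell]$.

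\textbf{Step 1: Choosing the cuts.} For a configuration $\gamma$, let $\pi_i(t)=\prod|t-s(w)|^{\kappa_w}$, the product being over the points of $\gamma$ in the $i$-th collar of width $2\ell$. For every real $s$, the mean of $\log|t-s|$ over $t\in I$ is at least $\log(|I|/2e)$. By Jensen's inequality,
\[
\int_I\pi_i(t)\,\d t\ge|I|\,(|I|/2e)^{\beta^2|\gamma|/2}.
\]
Hence the probability density $p_\gamma(\tb)=\prod_i\big(\pi_i(t_i)/\int_I\pi_i\big)$ on $I^n$ satisfies
\begin{equation}\label{density}
p_\gamma(\tb)\le C^{1+|\gamma|}\prod_i\pi_i(t_i).
\end{equation}

\textbf{Step 2: A representative in $\Wc_\Sigma$.} Insert $1=\int_{I^n}p_\gamma(\tb)\,\d\tb$ in the definition of $\Ac_\Sigma[\chi]$, and exchange the integrals. For fixed $\tb$, split $\gamma=\gamma_0\cup\gamma_1\cup\dots\cup\gamma_n$ as in \eqref{cut}. Writing $\omega_i=(t_i,\gamma_i)$, we obtain $\Ac_\Sigma[\chi]=\Tbf^{\otimes n}x_\chi$, where
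\begin{equation}\label{rep}
x_\chi(\omega_1,\dots,\omega_n)=\frac{1_{I^n}(\tb)}{\prod_i\varrho(\omega_i)}\int\chi(\gamma)\,\mu^\gamma\,p_\gamma(\tb)\,\Zc_{\Sigma_\tb}(\gamma_0)\,\d\gamma_0 .
\end{equation}

\textbf{Step 3: Domination.} Apply \eqref{density} and Lemma \ref{bound} on $\Sigma_\tb$. For $w\in\gamma_i$ with $i\ge1$, the factor $|t_i-s(w)|^{\kappa_w}$ cancels the corresponding factor of $\varrho(\omega_i)^{-1}$. For $w\in\gamma_0$ in the $i$-th collar of width $2\ell$, it absorbs the factor $\dD(w)^{-\kappa_w}$ in \eqref{eq:bound}, since $\dD(w)\ge\frac12(s(w)-t_i)$ in $\Sigma_\tb$. The remaining points of $\gamma_0$ have $\dD\ge\ell$. So the integrand in \eqref{rep}, with its prefactor, has norm at most $C^{1+|\gamma|}\prod_{w\in\gamma_0}\Upsilon(w)$, independently of $\chi$. By \eqref{poisson},
\begin{equation}\label{dom}
\|x_\chi(\omega_1,\dots,\omega_n)\|\le C^{1+|\gamma_1|+\dots+|\gamma_n|}\,1_{I^n}(\tb),
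\end{equation}
and the right-hand side is square integrable on $\Omega^n$.

For a cutoff $\chi$, the function $x_\chi$ is supported in some $\Omega_\tau^n$, so its class in $\Vc_\Sigma$ is $\Ac_\Sigma[\chi]$. Formula \eqref{rep} and the bound \eqref{dom} also make sense for $\chi=1$. By dominated convergence, $x_{\chi^k}\to x_1$ almost everywhere and in $\Wc_\Sigma$. We let $\Ac_\Sigma(F)$ be the class of $x_1$.
\end{proof}

\begin{rem*}
Under \eqref{old}, the GMC has exponential moments \cite[Section 6]{XX}. Expanding its exponential gives the same Coulomb gas series, so we recover the amplitudes of \cite{XX}.
\end{rem*}

\subsection{Weyl anomaly and spin}

Two admissible metrics agree near $\paD\Sigma$, so they define the same $\chi_\delta$ for small $\delta$. Integrating Lemma \ref{axioms}(2) against $\chi_\delta\mu^\gamma$ and letting $\delta\to0$ proves Theorem \ref{main}(2) and (3).

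\subsection{Gluing}

\begin{proof}[Proof of Theorem \ref{main}(4)]
Up to a null set, $\Sigma$ and $\Sigma^\#$ have the same configurations. The cutoffs $\chi_\delta$ of $\Sigma$ are also cutoffs on $\Sigma^\#$, and they tend to $1$ almost everywhere. Let $\tau=\delta/2$. By \eqref{cut},
\[
\Ac_\Sigma[\chi_\delta]=U_\tau^{\otimes n}\int\chi_\delta(\gamma)\,\mu^\gamma\,\Zc_{\Sigma_{(\tau,\dots,\tau)}}(\gamma)\,\d\gamma,
\]
with a Bochner integral in $\Hc_\Sigma$. The bounded map \eqref{contract} commutes with this integral, so the second identity in \eqref{cut} gives
\begin{equation}\label{glue}
C_\#B_{12}\Ac_\Sigma[\chi_\delta]=\Ac_{\Sigma^\#}[\chi_\delta].
\end{equation}
Now let $\delta\to0$, using the continuity of $B_{12}$ on $\Vc_\Sigma$ and Proposition \ref{conv} on both surfaces.

The operator associated with $\Sigma$ first maps the incoming space to its dual by $B$, and then applies the tensor $\Ac_\Sigma(F)$. Both maps are Hilbert--Schmidt, so it is trace class. Compositions and partial traces of such operators are contractions with $B$.
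\end{proof}

\subsection{The semigroup of collars}

\begin{proof}[Proof of Theorem \ref{main}(5)]
Let $P_\tau$ be $C_0$ times the operator of $\Ac_{\Ab_\tau}(1)$. It is a semigroup by gluing. We lift it to $\Wc$ by lengthening collars. For $\omega=(t,\gamma)$ and a configuration $\gamma'$ on $\Ab_\tau$, let $\omega'=(t+\tau,\gamma'\cup(\gamma+\tau))$, where $\gamma+\tau$ is the translate in $s$. Put
\[
(\widehat P_\tau x)(\omega')=\frac{\varrho(\omega)}{\varrho(\omega')}\,\mu^{\gamma'}x(\omega),\qquad\frac{\varrho(\omega)}{\varrho(\omega')}=\frac{\lambda(t)}{\lambda(t+\tau)}\prod_{w\in\gamma'}[t+\tau-s(w)]^{-\kappa_w},
\]
and $\widehat P_\tau x=0$ on collars shorter than $\tau$. Integrating over $\gamma'$ by \eqref{poisson},
\[
\|\widehat P_\tau\|^2\le\sup_{t>0}\ \exp\int_t^{t+\tau}\Big(2M-2(\beta^2+2)u^{-\beta^2-3}+C[u]^{-\beta^2}\Big)\d u\le e^{C'\tau}.
\]
For $x\in\Wc_0$, Proposition \ref{conv} shows that $P_\tau\Tbf x$ is the limit in $\Vc$, as $\delta\to0$, of
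\[
\int\chi_\delta(\gamma')\,\mu^{\gamma'}U_\tau(\gamma')\Tbf x\,\d\gamma'=\Tbf\big(\chi_\delta(\gamma')\widehat P_\tau x\big).
\]
So $P_\tau$ maps the class of $x$ to the class of $\widehat P_\tau x$. By density this holds for all $x\in\Wc$.

It remains to show that $\widehat P_\tau x\to x$ as $\tau\to0$. By the uniform bound, we may take $x\in\Wc_0$ continuous with compact support. The part of $\widehat P_\tau x$ with $\gamma'\ne\varnothing$ has squared norm $O(\tau)$. The part with $\gamma'=\varnothing$ is a translate of $x$, times a factor tending uniformly to $1$.
\end{proof}

\section{Thresholds}\label{sec:sharp}

\subsection{Square integrability}

Join two copies of $\Ab_1$ along their ends $s=0$, and put a configuration $\gamma$ on one and $\gamma'$ on the other. For a point $w$ of either configuration, let $D_w\in(0,\infty]$ be its distance to the other configuration.

\begin{lem}\label{graph}
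Suppose that $\beta^2<3$, or that $\beta^2<4$ and only boundary points are allowed. For every $A>0$ there is $r\in(0,1)$ such that
\[
\iint A^{|\gamma|+|\gamma'|}\prod_{w\in\gamma\cup\gamma'}\min(D_w,r)^{-\kappa_w}\,\d\gamma\,\d\gamma'<\infty .
\]
\end{lem}

\begin{proof}
Label the $N=|\gamma|+|\gamma'|$ points. From each $w$ with $D_w<r$, draw an arrow to the nearest point of the other configuration. Outside a null set there are no ties, and lengths do not increase along a chain of arrows. So each component of the graph is an isolated point, or a $2$-cycle with trees attached.

Fix the graph and integrate, starting from the leaves. An isolated point contributes at most $Cr^{-\beta^2/2}$. A tree vertex contributes at most
\[
\sup_{w'}\int_{d(w,w')<r}d(w,w')^{-\kappa_w}\,\d\sigma(w)\le C\big(r^{2-\beta^2/2}+r^{1-\beta^2/4}\big).
\]
The two points of a cycle lie on opposite sides of the junction. The measure of such pairs at distance at most $u$ is $O(u^3)$ if at least one point is in the bulk, and $O(u^2)$ if both are on the boundary. A cycle therefore contributes at most
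\[
C\big(r^{3-\beta^2}+r^{3-3\beta^2/4}+r^{2-\beta^2/2}\big),
\]
where only the last term occurs if there are no bulk points.

Thus each arrow costs at most a quantity $\epsilon(r)$ tending to $0$ with $r$. Each point is isolated or has one of at most $N$ targets, so the sum over graphs is at most $(Cr^{-\beta^2/2}+N\epsilon(r))^N$. The integral is then bounded by
\[
\sum_{N\ge0}\frac{(2A)^N}{N!}\big(Cr^{-\beta^2/2}+N\epsilon(r)\big)^N,
\]
which converges as soon as $2eA\,\epsilon(r)<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(1)]
Let $\Omega_I$ be the set of $(t,\gamma)\in\Omega$ with $t\in I$. If $\mu=0$, keep only the configurations of boundary points. The functions $x_\chi$ in \eqref{rep} are supported in $\Omega_I^n$.

For $\omega,\omega'\in\Omega_I$, the operator $U_t(\gamma)^*U_{t'}(\gamma')$ belongs to a collar with negative charges on $\gamma$ and positive charges on $\gamma'$. Apply Lemma \ref{onsager} with $r_w=\frac12\dD(w)\min(D_w,r)$. Since $t,t'\ge\ell/2$, the weights $\varrho$ absorb the factors $\dD(w)^{-\kappa_w}$, and
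\[
\|T_\omega^*T_{\omega'}\|\le C^{1+|\gamma|+|\gamma'|}\prod_{w\in\gamma\cup\gamma'}\min(D_w,r)^{-\kappa_w},
\]
with $C$ independent of $r\in(0,1)$. By Lemma \ref{graph}, $\iint_{\Omega_I^2}A^{|\gamma|+|\gamma'|}\|T_\omega^*T_{\omega'}\|\,\d\omega\,\d\omega'<\infty$ for every $A$.

For two cutoffs $\chi,\chi'$, put $y=x_\chi-x_{\chi'}$. Then
\[
\big\|\Ac_\Sigma[\chi]-\Ac_\Sigma[\chi']\big\|^2_{\Hc_\Sigma}\le\int_{\Omega_I^n\times\Omega_I^n}\|y(\omega_1,\dots,\omega_n)\|\,\|y(\omega_1',\dots,\omega_n')\|\prod_i\|T_{\omega_i}^*T_{\omega_i'}\|\,\d\omega_i\,\d\omega_i' .
\]
By \eqref{dom} and dominated convergence, this tends to zero as $\chi,\chi'\to1$. So Proposition \ref{conv} also holds in $\Hc_\Sigma$. The two limits have the same Fourier--Hermite coefficients, so they coincide.

The gluing of two surfaces in $L^2$, along one or several curves, follows by passing to the limit in \eqref{glue} or its iterates. For self-gluing, cut off a collar at one of the two curves. The amplitude is then a product of two Hilbert--Schmidt operators. Its partial trace is the pairing of their kernels along both ends of the collar, which is the case just treated.
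\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Theorem \ref{sharp}(2)]
Take $F=1$ and the disk $\Db$ with Dirichlet boundary, no marked points, and a rotation-invariant admissible metric. Then $k=0$ and $\psi=c+P\varphi$, where $P\varphi$ is the harmonic extension of $\varphi$. The mass of $\d\phi_g$ does not depend on $(c,\varphi)$ \cite[Proposition 3.9]{XX}, and $K_{\Db,g}(\psi)=e^{\i Qc}$. The field $P\varphi$ has covariance $-\log|1-w\bar w'|$, and the regular part of $G$ is $\log(1-|w|^2)$ up to a bounded radial function. By \eqref{girsanov}, the term of $\Ac^\delta_\Db(1)$ with one screening charge is
\[
-\mu\,e^{\i(\beta-Q)c}\int_{\{\dD>\delta\}}a(|w|)\,{:}e^{\i\beta P\varphi(w)}{:}\ \d^2w .
\]
Here $a$ is bounded above and below by positive constants, and the colons denote normalization to mean one. No other term has this dependence on $c$.

The inner product of two of these Wick exponentials is
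\[
|1-w\bar w'|^{-\beta^2}=\sum_{p,p'\ge0}c_pc_{p'}(w\bar w')^p(\bar ww')^{p'},\qquad c_p=\frac{\Gamma(p+\beta^2/2)}{p!\,\Gamma(\beta^2/2)}\asymp p^{\beta^2/2-1}.
\]
Their components of level $N$ are homogeneous of degree $N$ in $(w,\bar w)$, and so account for the terms with $p+p'=N$. Letting $\delta\to0$, the component of $\Ac_\Db(1)$ of level $2p$ with this dependence on $c$ has squared norm proportional to
\[
|\mu|^2c_p^2\Big(\int_\Db|w|^{2p}a(|w|)\,\d^2w\Big)^2\asymp p^{\beta^2-4}.
\]
The sum over $p$ diverges if $\beta^2\ge3$.

On the half disk with the same metric, the only term proportional to $e^{\i(\beta-Q)c/2}$ is the one with a single boundary charge $y\in(-1,1)$. On this segment $P\varphi$ has covariance $-2\log(1-yy')$. So the Wick exponentials ${:}e^{\i\frac\beta2P\varphi(y)}{:}$ have inner products $(1-yy')^{-\beta^2/2}=\sum_pc_p(yy')^p$. As before, for even $p$ the component of level $p$ has squared norm comparable to $c_pp^{-2}\asymp p^{\beta^2/2-3}$. The sum diverges if $\beta^2\ge4$.
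\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(3) and (4)]
Take the sphere with one insertion $\alpha$ at $z$, and $F=e^{\i jc/R}$, where $c$ is the mean of $\phi$ and $j/R+\alpha+\beta=2Q$. By neutrality, only configurations with one point contribute. By \eqref{girsanov}, the regularized correlation function is a fixed nonzero multiple of $\int e^{-\Ec_\eps(w)/2}\,\d v_g(w)$. The integrand is positive, and its limit is comparable to $d(w,z)^{\alpha\beta}$. If $\alpha\beta\le-2$, the integral tends to infinity by Fatou's lemma.

For a boundary insertion $\eta$ at $x$, take the hemisphere with Neumann boundary and $j/R+\eta/2+\beta/2=Q$. Only a single boundary screening charge contributes, and the limiting integrand is comparable to $d(y,x)^{\eta\beta/2}$. This is not integrable if $\eta\beta\le-2$.

Finally, by Gauss--Bonnet, $\frac1{4\pi}\int K_g\,\d v_g$ equals $1$ on the disk and $\frac12$ on the half disk. The shift $\phi\mapsto\phi+2\pi R$ therefore multiplies the exponentiated curvature term by $e^{2\pi\i QR}$ and $e^{\pi\i QR}$, respectively. Invariance under this shift forces $QR\in\n\Zb$.
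\end{proof}

\end{document}
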